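\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof for Decomposing Coverings by Octants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short, self-contained proof of the theorem of Keszegh and P\'alv\"olgyi that a finite family of translates of an octant which covers a subset of $\R^3$ nine times can be split into two coverings. We replace their staircase by a partition into blocks of at most two points, whose corners satisfy a single separation property.
\end{abstract}

\section{Introduction}

The {\em octant} with {\em apex} $(a,b,c)\in\R^3$ is the set $(-\infty,a)\times(-\infty,b)\times(-\infty,c)$. A family of octants is an {\em $m$-fold covering} of a set $X\subseteq\R^3$ if each point of $X$ lies in at least $m$ of its members. Keszegh and P\'alv\"olgyi showed in \cite{KP12} that finite $12$-fold coverings can always be split into two coverings, and in \cite{KP15} they lowered the constant to $9$. We give a simpler proof of the latter result in Section~\ref{sec:proof}.

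\begin{thm}[Keszegh-P\'alv\"olgyi \cite{KP15}]\label{thm:9}
If a finite family of octants is a $9$-fold covering of a set $X\subseteq\R^3$, then it can be partitioned into two subfamilies, each of which covers $X$.
\end{thm}

It is also shown in \cite{KP15} that $9$ cannot be replaced by $4$, and the survey \cite{survey} lists these bounds as the best known. Theorem~\ref{thm:9} implies the same bound for homothets of a triangle. By a result of Cardinal et al.\ \cite{CKMU}, it also implies that multiplicity $O(k^{5.09})$ suffices for a decomposition into $k$ coverings. Ackerman, Keszegh and Vizer \cite{AKV} found a different argument for the special case of coloring points with respect to homothets of a triangle, with a larger constant. We know of no proof of Theorem~\ref{thm:9} other than the one in \cite{KP15}.

Our general strategy is that of \cite{KP12,KP15}: we sweep the dual point set by a plane and build a forest in which every component has at most one point that is still free. The edges added by our three operations are modeled on the operations {\em 1Box}, {\em 2Comparable} and {\em 4Incomparable} of \cite{KP15}, and the final count $3+2+3$ is also from there. The idea of coloring the minimal points first appears in \cite{CKMU}.

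What is new is the structure that is maintained. The proof in \cite{KP15} updates a staircase with its neighbor relation, classifies points as good, almost-good, left-good and right-good, and shows that these labels persist. It then needs two more lemmas, each a case analysis over the operations, to see that no cycle is created. We use none of this. We group the points that are not free into blocks of size one or two, and require that a quadrant containing the lower left corners of two blocks contains an edge. A block can then be split without any knowledge of the blocks around it. Moreover, a block is split only when a new point arrives, so the absence of cycles is immediate.

\section{Proof of Theorem~\ref{thm:9}}\label{sec:proof}

A {\em wedge} is a planar set of the form $(-\infty,a)\times(-\infty,b)$. A point $p=(p_x,p_y)$ is {\em NE} from $q$ if $p_x>q_x$ and $p_y>q_y$, and it is {\em NW} from $q$ if $p_x<q_x$ and $p_y>q_y$. We first reduce the theorem to the following dynamic planar statement.

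\begin{lem}\label{lem:forest}
Let $p_1,\dots,p_n$ be points in the plane with distinct $x$-coordinates and distinct $y$-coordinates, none of which is NE from an earlier one. Write $P_t=\{p_1,\dots,p_t\}$. There is a forest on $P_n$ such that for every $t$ and every wedge $W$ with $|W\cap P_t|\ge 9$, two points of $W\cap P_t$ are adjacent.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:9} from Lemma~\ref{lem:forest}]
A point $v$ lies in the octant with apex $a$ if and only if $-a$ lies in the octant with apex $-v$. Hence it is enough to two-color any finite multiset $P$ of points in $\R^3$ so that every octant with at least $9$ of the points contains both colors. Sort $P$ by each of the three coordinates, breaking ties arbitrarily, and replace the coordinates by ranks. A subset cut off by an octant is an intersection of three initial segments, so it is still cut off by an octant. Thus we may assume that no two points agree in any coordinate.

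It suffices to color the points that are minimal in the coordinatewise order. Indeed, for every other point $p$ we can choose a minimal point smaller than $p$, and give $p$ the opposite color. Then every octant containing $p$ contains both colors.

List the minimal points by increasing $z$-coordinate, and let $p_1,\dots,p_n$ be their projections to the $xy$-plane. By minimality, none of these is NE from an earlier one. The minimal points in an octant project to a set of the form $W\cap P_t$, so a proper two-coloring of the forest of Lemma~\ref{lem:forest} is as required.
\end{proof}

To prove Lemma~\ref{lem:forest}, we let the points arrive one by one and build a graph $G$ on them, never deleting an edge. We say that a wedge {\em contains an edge} if it contains both of its endpoints. At any time, some of the points that have arrived are called {\em free}, and the others are partitioned into blocks.

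\begin{definition}
A {\em block} consists of one point, or of two points one of which is NW from the other. The {\em corner} of a block $B$ is the point $(\min_{q\in B}q_x,\ \min_{q\in B}q_y)$.
\end{definition}

By a corner we always mean the corner of a current block. Note that a wedge containing a point of a block also contains its corner. We keep three properties, which clearly hold before the first point arrives.

\begin{enumerate}[\ \ Property 1.]
\item $G$ is a forest with at most one free point in each component.
\item No free point is NE from a corner or from another free point.
\item Every wedge that contains two corners contains an edge.
\end{enumerate}

In step $t$ we insert $p=p_t$ by {\em Split} or {\em Absorb}, whichever applies. Then we repeat {\em Pair} until it no longer applies; this terminates, as {\em Pair} decreases the number of free points. See Figure~\ref{fig:ops}.

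\begin{description}
\item[Split:] Suppose that $p$ is NE from the corner of some block $B$. Since $p$ is NE from no point of $B$, we have $B=\{u,w\}$, where $u$ is NW from $p$ and $p$ is NW from $w$. Add the edge $pw$ and replace $B$ by the blocks $\{u,p\}$ and $\{w\}$.

\item[Absorb:] Suppose that $p$ is NE from no corner. Make $p$ free. For each free point $q$ that is NE from $p$, add the edge $pq$ and make $\{q\}$ a block.

\item[Pair:] Suppose that a wedge $W$ contains at least four free points but no corner. Let $q_1,q_2,q_3,q_4$ be its first four free points from the left. Add the edges $q_1q_2$ and $q_3q_4$, and make $\{q_2,q_3\}$ a block.
\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\small,
  blk/.style={circle,fill=black,inner sep=1.5pt},
  fre/.style={circle,draw,fill=white,inner sep=1.5pt}]
\begin{scope}
\fill[black!12] (0,1.2) rectangle (1.2,2.4);
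\draw[dotted] (0,0) rectangle (2.4,2.4);
\draw[very thick] (1.2,1.2)--(2.4,0);
\node[blk,label=above:$u$] at (0,2.4) {};
\node[blk,label=right:$p$] at (1.2,1.2) {};
\node[blk,label=right:$w$] at (2.4,0) {};
\node at (0,0) {$\times$};
\node at (-0.25,-0.2) {$c$};
\node at (0,1.2) {$\times$};
\node at (1.2,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=4.5cm]
\fill[black!12] (0.7,0.7) rectangle (1.7,1.7);
\draw (-0.4,2.8)--(2.8,2.8)--(2.8,-0.4);
\node at (2.5,2.5) {$W$};
\draw[very thick] (0,2.4)--(0.7,1.7) (1.7,0.7)--(2.4,0);
\node[fre,label=below:$q_1$] at (0,2.4) {};
\node[blk,label=above right:$q_2$] at (0.7,1.7) {};
\node[blk,label=above right:$q_3$] at (1.7,0.7) {};
\node[fre,label=left:$q_4$] at (2.4,0) {};
\node at (0.7,0.7) {$\times$};
\node at (0.45,0.5) {$c$};
\node at (0.3,3.15) {$\times$};
\node at (0.6,3.2) {$d$};
\node at (1.2,-0.9) {(b)};
\end{scope}
\begin{scope}[xshift=9cm]
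\fill[black!12] (1,1) rectangle (1.7,1.7);
\draw (-0.4,2.8)--(2.8,2.8)--(2.8,-0.4);
\node at (2.5,2.5) {$W$};
\draw[dashed] (1,2.8)--(1,-0.4) (-0.4,1)--(2.8,1);
\node[blk] at (1,1.7) {};
\node[blk] at (1.7,1) {};
\foreach \x/\y in {0.1/2.6,0.4/2.3,0.7/2.0,2.0/0.7,2.3/0.4,2.6/0.1}
  {\node[fre] at (\x,\y) {};}
\node at (1,1) {$\times$};
\node at (0.75,0.75) {$c$};
\node at (1.2,-0.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) {\em Split}. (b) {\em Pair}. (c) A wedge without an edge. Free points are white, and the corners of two-point blocks are marked by crosses.}
\label{fig:ops}
\end{figure}

\begin{prop}\label{prop:ops}
Each operation preserves Properties 1--3.
\end{prop}

\begin{proof}
{\em Split} attaches a new leaf that is not free. Every other new edge joins two free points, hence two different components, and one of these points stops being free. So Property 1 is preserved. It remains to check Properties 2 and 3 where a new corner or a new free point is involved.

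\begin{itemize}
\item[] {\em Split}: Both new corners, $(u_x,p_y)$ and $w$, are coordinatewise at least the corner $c$ of $B$. Thus a point NE from one of them is NE from $c$, which gives Property 2. Likewise, a wedge containing one of them contains $c$, so Property 3 needs to be checked only for a wedge containing both. Such a wedge contains the edge $pw$.

\item[] {\em Absorb}: The point $p$ is NE from no old corner and from no earlier point. The other points that stay free are not NE from $p$, nor from the new corners, which were free points before. This gives Property 2. A wedge containing a new corner $q$ contains the edge $pq$, which gives Property 3.

\item[] {\em Pair}: By Property 2, the free points descend from left to right. A free point NE from the new corner $c$ would be to the right of $q_2$ and higher than $q_3$. It would therefore lie between them and belong to $W$, contrary to their choice. This gives Property 2.

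Now let $V$ be a wedge containing $c$ and another corner $d$. As $d\notin W$, either $d$ is higher than $q_1$, or $d$ is to the right of $q_4$. In the first case $q_1$ and $q_2$ satisfy $x\le c_x$ and $y\le d_y$, so $V$ contains the edge $q_1q_2$. In the second case $q_3$ and $q_4$ satisfy $x\le d_x$ and $y\le c_y$, so $V$ contains the edge $q_3q_4$. This gives Property 3.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
The final graph is a forest by Property 1. Consider the end of step $t$ and a wedge $W$ that contains no edge at this time. We have to show that $|W\cap P_t|\le 8$.

A wedge without a corner meets no block, and it has at most $3$ free points because {\em Pair} does not apply. So we may assume that $W$ contains a corner $c$. By Property 3 it contains no other corner, hence at most $2$ of its points belong to blocks. By Property 2 and the distinctness of the coordinates, each free point of $W$ lies in $W\cap\{x<c_x\}$ or in $W\cap\{y<c_y\}$ (see Figure~\ref{fig:ops}(c)). These are wedges without a corner, so $|W\cap P_t|\le 3+2+3=8$.
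\end{proof}

\section{Concluding remarks}

The proof depends on requiring the wedge in {\em Pair} to avoid the corners, and not merely the points of the blocks. The corner stands in for all points that may later arrive between the two points of a block. These future points are thus separated from all other blocks in advance, and the one edge that such a point brings is enough to split the block.

We have not improved the constant. As far as we know, it remains open where between $5$ and $9$ the optimal value lies.

\end{document}
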